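\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Heat kernel estimates for decaying potentials]
{A short proof of the two-sided heat kernel estimates for Schr\"odinger
operators with decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Wang determined, up to constants in the exponents, the heat kernel of
$-\frac12\Delta+V$ on $\R^d$ for potentials comparable to $(1+|x|)^{-\alpha}$
with $0<\alpha<2$, and for potentials comparable to $-(1+|x|)^{-\alpha}$.
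We give a short proof of both of their theorems. The upper bounds come from the
maximum of a Brownian bridge, and the lower bounds from a deterministic shift
of the bridge and Jensen's inequality. For positive potentials the proof also
covers dimension one and keeps the exact Gaussian factor in the upper bound.

\medskip
\noindent\textbf{Keywords:} heat kernel; Schr\"odinger operator; decaying
potential; Brownian bridge; Cameron--Martin formula

\medskip
\noindent\textbf{MSC 2020:} 35K08; 35J10; 60J65.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a bounded Borel function on $\R^d$, $d\ge1$, and let
$\{W_s\}_{s\ge0}$ be a standard Brownian motion in $\R^d$ started at the origin.
The semigroup of $\mathcal L^V=-\frac12\Delta+V$ has a continuous symmetric
kernel $p(t,x,y)$, characterized by the Feynman--Kac formula
\begin{equation}\label{FK}
\int_{\R^d}p(t,x,y)f(y)\,dy
=\Ee\Big[f(x+W_t)\exp\Big(-\int_0^tV(x+W_s)\,ds\Big)\Big],
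\qquad f\in C_b(\R^d);
\end{equation}
see \cite{Si}. For $V=0$ this kernel is
\[
q(t,x,y)=(2\pi t)^{-d/2}\exp\Big(-\frac{|x-y|^2}{2t}\Big).
\]
We study how far $p$ departs from $q$ when $V$ decays like a power of $|x|$.

For $d\ge3$, Zhang \cite{Z1,Z2} bounded $p$ by Gaussian kernels multiplied by
weights. When $V$ decays more slowly than $|x|^{-2}$, his upper and lower
weights did not match for positive $V$, and for negative $V$ he obtained only
a lower bound. Baraniewicz and Kaleta \cite{BK} gave short proofs of bounds for
general $V\ge0$. Their upper bound applies to decaying potentials, but their
lower bound is designed for confining ones and gives only $p\ge e^{-Ct}q$ here.
Sub-exponential decay in time for slowly decreasing positive potentials has also
been studied by resolvent methods, see \cite{Wa}. Matching bounds for all
$t,x,y$ were found by Chen and Wang \cite{CW}, under either of the following
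assumptions, in which $K_1,K_2>0$.
\begin{itemize}
\item \textbf{Case 1:} $\alpha\in(0,2)$ and
\begin{equation}\label{pos}
K_1(1+|z|)^{-\alpha}\le V(z)\le K_2(1+|z|)^{-\alpha},\qquad z\in\R^d.
\end{equation}
\item \textbf{Case 2:} $\alpha>0$ and
\begin{equation}\label{neg}
K_1(1+|z|)^{-\alpha}\le -V(z)\le K_2(1+|z|)^{-\alpha},\qquad z\in\R^d.
\end{equation}
\end{itemize}

Our aim is a short proof of their two main theorems. Given $x,y\in\R^d$, we write
\[
D=|x-y|,\qquad R=1+\max\{|x|,|y|\},\qquad r=1+\min\{|x|,|y|\}.
\]
Constants $c,C,C_i$ are positive and depend only on $d,\alpha,K_1,K_2$. The
values of $c$ and $C$ may change from line to line.

\begin{theorem}\label{T1}
Let $d\ge1$, assume \eqref{pos}, and put
$\Phi=\min\{tR^{-\alpha},\,t^{(2-\alpha)/(2+\alpha)}\}$. Then for all $t>0$ and
$x,y\in\R^d$,
\begin{equation}\label{main1}
C_1t^{-d/2}\exp\Big(-\frac{C_2D^2}{t}-C_2\Phi\Big)\le p(t,x,y)
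\le (2d+1)\,q(t,x,y)\,e^{-C_3\Phi}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $d\ge1$, assume \eqref{neg}, and put
$\Psi(a,b)=\max\{atr^{-\alpha},\,at-br^2/t\}$.
\begin{itemize}
\item[(1)] If $\alpha\in(0,2)$, then for all $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{main2}
C_1t^{-d/2}\exp\Big(-\frac{3D^2}{t}+\Psi(C_2,C_3)\Big)\le p(t,x,y)
\le C_4t^{-d/2}\exp\Big(-\frac{D^2}{4t}+\Psi(C_5,C_6)\Big).
\end{equation}
\item[(2)] If $\alpha\ge2$ and $K_1\ge K_*:=2^{\alpha+4}d^2$, then \eqref{main2}
holds as well.
\item[(3)] If $d\ge3$ and $\alpha>2$, there is $K^*=K^*(d,\alpha)>0$ such that
$K_2\le K^*$ implies
\[
q(t,x,y)\le p(t,x,y)\le2q(t,x,y),\qquad t>0,\ x,y\in\R^d.
\]
\end{itemize}
\end{theorem}

Some comments on the statements and the proofs are in order.
\begin{itemize}
\item[(i)] Theorems \ref{T1} and \ref{T2} contain \cite[Theorems 1.3 and 1.4]{CW},
where the symbol $\asymp$ allows different constants in the exponents on the two
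sides. Theorem \ref{T1} is stated there for $d\ge2$, and the upper bounds in
Theorems \ref{T1} and \ref{T2}(3) are stated with a loss in the Gaussian factor.

\item[(ii)] The proof in \cite{CW} separates several ranges of space and time.
It relies on Dirichlet heat kernel estimates in balls, on the joint law of the
exit time and exit position, and on two chain arguments. None of these is used
below. We write $p/q$ as an expectation over a Brownian bridge, which removes the
distinction between on-diagonal and off-diagonal estimates.

\item[(iii)] The main difficulty in \cite{CW} is the lower bound in
Theorem \ref{T1}. In place of the chain arguments we push the bridge away from
the origin by the single shift
\[
h_s=\min\{s,t-s\}^{2/(2+\alpha)}\,\nu,\qquad |\nu|=1.
\]
With this exponent, $|\dot h_s|^2$ and $|h_s|^{-\alpha}$ are the same power of
$\min\{s,t-s\}$, up to a constant. This power is integrable because $\alpha<2$,
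and its integral is of order $t^{(2-\alpha)/(2+\alpha)}$.

\item[(iv)] The tools are classical. Splitting a Feynman--Kac expectation
according to the maximum of the path goes back at least to Carmona \cite{Ca}.
Lower bounds from a shift of the path and Jensen's inequality appear in the work
of Carmona and Simon \cite{CS} on ground states, and the use of a symmetric event
in Lemma \ref{shift} is that of Borell's shift inequality \cite{Bo}. The argument
for Theorem \ref{T2}(3) is not new: it combines Khas'minskii's lemma \cite{Kh}
with an $L^m$ bound for bridges from Zhang \cite{Z3} and Bogdan, Dziuba\'nski and
Szczypkowski \cite[Lemma 1.2 and Proposition 2.2]{BDS}. Our contribution is the
choice of shifts, and the resulting direct derivation of \eqref{main1} and
\eqref{main2}.
\end{itemize}

\begin{remark}
The Green function bounds of \cite[Proposition 1.5]{CW} are obtained there by
integrating \eqref{main1} in $t$, and we do not repeat that computation. Our proof
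uses the Gaussian structure of Brownian motion, so it does not address the
extensions to other generators mentioned in \cite[Remark 1.6]{CW}.
\end{remark}

Theorem \ref{T1} is proved in Section 2 and Theorem \ref{T2} in Section 3. The
Appendix recalls, with proofs, three standard facts about the Brownian bridge.

\section{The case for positive potentials}

\subsection{Preliminaries}
This subsection applies to every bounded Borel $V$. Fix $t>0$ and $x,y\in\R^d$,
and abbreviate $p=p(t,x,y)$ and $q=q(t,x,y)$. For $0\le s\le t$ set
\[
\ell_s=x+\frac st(y-x),\qquad \beta_s=W_s-\frac stW_t,\qquad
\bar s=\min\{s,t-s\},\qquad S=\sup_{0\le s\le t}|\beta_s|.
\]
Thus $\ell+\beta$ is the Brownian bridge from $x$ to $y$ of duration $t$. The
vector $\beta_s$ is centered Gaussian with covariance $\sigma_s^2I$, where
$\sigma_s^2=s(t-s)/t\in[\bar s/2,\bar s]$. By Lemmas \ref{A1} and \ref{A2},
\begin{equation}\label{bridge}
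p=q\;\Ee\exp\Big(-\int_0^tV(\ell_s+\beta_s)\,ds\Big),
\end{equation}
and for every $\rho>0$,
\begin{equation}\label{sup}
\Pp(S>\rho)\le2d\,e^{-\rho^2/(8dt)},\qquad
\Pp(S\le\rho)\ge e^{-5d^2t/\rho^2}.
\end{equation}
The lower bounds in \eqref{main1} and \eqref{main2} both rest on the next lemma.

\begin{lemma}\label{shift}
Let $h:[0,t]\to\R^d$ be absolutely continuous, with $h_0=h_t=0$ and
$\dot h\in L^2$. Let $A$ be the whole probability space, or $A=\{S\le\rho\}$ for
some $\rho>0$. Then
\[
p\ge q\,\Pp(A)\exp\Big(-\frac12\int_0^t|\dot h_s|^2\,ds
-\int_0^t\Ee\big[V(\ell_s+h_s+\beta_s)\,\big|\,A\big]\,ds\Big).
\]
\end{lemma}

\begin{proof}
Let $I=\int_0^t\langle\dot h_s,dW_s\rangle$. The Cameron--Martin formula
\cite[Chapter VIII, \S2]{RY} states that
\[
\Ee F(W)=\Ee\Big[F(W+h)\exp\Big(-I-\frac12\int_0^t|\dot h_s|^2\,ds\Big)\Big]
\]
for every Borel $F\ge0$ on $C([0,t];\R^d)$. Since $h_t=0$, replacing $W$ by $W+h$
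replaces $\beta$ by $\beta+h$. So \eqref{bridge} gives
\[
p\ge q\,\Pp(A)\;\Ee\Big[\exp\Big(-I-\frac12\int_0^t|\dot h_s|^2\,ds
-\int_0^tV(\ell_s+h_s+\beta_s)\,ds\Big)\,\Big|\,A\Big].
\]
The symmetry $W\mapsto-W$ preserves $A$ and changes the sign of $I$, so
$\Ee[I\,|\,A]=0$. Now apply Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T1}: upper bound}
For the rest of this section we assume \eqref{pos} and put
\[
\theta=\frac2{2+\alpha},\qquad
\kappa=\frac{2-\alpha}{2+\alpha}=2\theta-1=1-\alpha\theta>0 .
\]
In this notation $\Phi=t\max\{R,t^\theta\}^{-\alpha}\le t^\kappa$.

If $S\le t^\theta$, then $1+|\ell_s+\beta_s|\le R+t^\theta\le2\max\{R,t^\theta\}$
for all $s$, and hence $\int_0^tV(\ell_s+\beta_s)\,ds\ge K_1\Phi/4$. If
$S>t^\theta$, we use only $V\ge0$. By \eqref{bridge} and \eqref{sup},
\[
p/q\le e^{-K_1\Phi/4}+2d\,e^{-t^\kappa/(8d)}\le(2d+1)e^{-c\Phi}.
\]
This is the upper bound in \eqref{main1}.

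\subsection{Proof of Theorem \ref{T1}: lower bound}
We first check that the fluctuation $\beta_s$ is harmless at distance
$\bar s^{\,\theta}$ or more from the origin.

\begin{lemma}\label{mean}
If $0<s<t$, $\rho\ge\bar s^{\,\theta}$ and $1+|z|\ge\rho/2$, then
$\Ee V(z+\beta_s)\le C\rho^{-\alpha}$.
\end{lemma}

\begin{proof}
On $\{|\beta_s|\le\rho/4\}$ we have $V(z+\beta_s)\le K_2(4/\rho)^\alpha$, and
$V\le K_2$ everywhere. Since $\sigma_s\le\bar s^{1/2}\le\rho^{(2+\alpha)/4}$,
Markov's inequality with the moment of order $k=4\alpha/(2-\alpha)$ gives
\[
\Pp(|\beta_s|>\rho/4)\le C(\sigma_s/\rho)^k\le C\rho^{-k(2-\alpha)/4}
=C\rho^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proposition}\label{universal}
For all $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{univ}
p\ge c\,t^{-d/2}\exp\Big(-\frac{2D^2}{t}-Ct^\kappa\Big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that there is a unit vector $\nu$ with
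\begin{equation}\label{nu}
\langle\nu,x\rangle\ge-1\quad\text{and}\quad\langle\nu,y\rangle\ge-1 .
\end{equation}
Take $h_s=\bar s^{\,\theta}\nu$. Then
$1+|\ell_s+h_s|\ge1+\langle\nu,\ell_s+h_s\rangle\ge\bar s^{\,\theta}$, so
Lemma \ref{mean} applies with $z=\ell_s+h_s$ and $\rho=\bar s^{\,\theta}$. For
almost every $s$ we get
\[
\tfrac12|\dot h_s|^2+\Ee V(\ell_s+h_s+\beta_s)
\le\bar s^{\,2\theta-2}+C\bar s^{\,-\alpha\theta}\le C\bar s^{\,\kappa-1}.
\]
Integrating in $s$ and using Lemma \ref{shift} with $A$ the whole space, we obtain
\begin{equation}\label{clean}
p\ge q\,e^{-Ct^\kappa}.
\end{equation}
If $d\ge2$, then \eqref{nu} can always be arranged: take $\nu\perp x$, and choose
its sign so that $\langle\nu,y\rangle\ge0$. This proves \eqref{univ} for $d\ge2$.

Let $d=1$. If $xy\ge0$, then \eqref{nu} holds for a suitable sign $\nu$. If
$t\le1$, then $p\ge e^{-K_2}q$ by \eqref{bridge}. So let $xy<0$ and $t>1$. For
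$|z|\le1$, each of the pairs $(x,z)$ and $(z,y)$ satisfies \eqref{nu} for some
$\nu$, and $|x-z|^2+|z-y|^2\le2D^2+4$. The semigroup property and \eqref{clean}
yield
\[
p\ge\int_{-1}^1p(t/2,x,z)\,p(t/2,z,y)\,dz
\ge\frac2{\pi t}\exp\Big(-\frac{2D^2}{t}-4-Ct^\kappa\Big).
\]
Since $t^{-1/2}\ge\exp(-t^\kappa/(2\kappa))$, this gives \eqref{univ}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{main1}]
There are two cases.

\textbf{Case 1: $R\ge\max\{t^\theta,2D\}$.} Here $1+|\ell_s|\ge R-D\ge R/2$ and
$R\ge\bar s^{\,\theta}$, so Lemma \ref{mean} gives
$\Ee V(\ell_s+\beta_s)\le CR^{-\alpha}$. By \eqref{bridge} and Jensen's inequality,
$p\ge q\exp(-CtR^{-\alpha})=qe^{-C\Phi}$.

\textbf{Case 2: $R<\max\{t^\theta,2D\}$.} Either $R<t^\theta$, and then
$t^\kappa=\Phi$; or $t^\theta\le R<2D$, and then $t^\kappa=t^{2\theta}/t\le4D^2/t$.
So $t^\kappa\le\Phi+4D^2/t$, and the claim follows from \eqref{univ}.
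\end{proof}

\section{The case for negative potentials}

In this section we assume \eqref{neg}. By the symmetry of $p$ we may suppose that
$|x|\le|y|$, so that $r=1+|x|$.

\subsection{Upper bound}

\begin{proposition}\label{upper}
The upper bound in \eqref{main2} holds for all $\alpha>0$ and $K_1,K_2>0$.
\end{proposition}

\begin{proof}
If $S+D\le r/2$, then $1+|\ell_s+\beta_s|\ge r-D-S\ge r/2$ for all $s$, so
$-V\le2^\alpha K_2r^{-\alpha}$ along the bridge. Otherwise we use $-V\le K_2$.
Put $\rho=\max\{r/2-D,0\}$. From $r/2\le\rho+D$ we get $\rho^2\ge r^2/8-D^2$.
Also $\Pp(S+D>r/2)\le2d\,e^{-\rho^2/(8dt)}$, by \eqref{sup} if $\rho>0$ and
trivially if $\rho=0$. Hence \eqref{bridge} gives
\[
p/q\le\exp\big(2^\alpha K_2tr^{-\alpha}\big)
+2d\exp\Big(K_2t-\frac{r^2}{64dt}+\frac{D^2}{8t}\Big)
\le(2d+1)\exp\Big(\frac{D^2}{4t}+\Psi\Big(2^\alpha K_2,\frac1{64d}\Big)\Big).
\]
It remains to multiply by $q$.
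\end{proof}

\begin{proposition}\label{small}
Let $d\ge3$ and $\alpha>2$. There is $K^*=K^*(d,\alpha)>0$ such that $p\le2q$
whenever $K_2\le K^*$.
\end{proposition}

\begin{proof}
Fix $m$ with $\max\{1,d/\alpha\}<m<d/2$. Then $\|V\|_{L^m}\le c_1K_2$ with
$c_1=c_1(d,\alpha)\ge1$. The density of $\ell_s+\beta_s$ is at most
$(2\pi\sigma_s^2)^{-d/2}\le\bar s^{\,-d/2}$, so
\[
\Ee|V(\ell_s+\beta_s)|\le\big(\Ee|V(\ell_s+\beta_s)|^m\big)^{1/m}
\le c_1K_2\min\{1,\bar s^{\,-d/(2m)}\}.
\]
As $d/(2m)>1$, it follows that $\int_0^t\Ee|V(\ell_s+\beta_s)|\,ds\le c_2K_2$ for
all $t,x,y$, with $c_2=c_2(d,\alpha)$. Lemma \ref{A3} gives the claim with
$K^*=1/(2c_2)$.
\end{proof}

\subsection{Lower bound}
This time the shift takes the bridge to a point $z$ and keeps it near $z$ for a
third of the time.

\begin{lemma}\label{wait}
For all $z\in\R^d$ and $\rho>0$,
\[
p\ge(2\pi t)^{-d/2}\exp\Big(-\frac{3(|x-z|^2+|z-y|^2)}{2t}
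+\frac{K_1t}{3(1+|z|+\rho)^\alpha}-\frac{5d^2t}{\rho^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the piecewise linear path that takes the values $x,z,z,y$ at the
times $0,t/3,2t/3,t$, and let $h=\gamma-\ell$. Since $\dot\ell$ is constant and
$\int_0^t\dot h_s\,ds=0$,
\[
\frac{D^2}t+\int_0^t|\dot h_s|^2\,ds=\int_0^t|\dot\gamma_s|^2\,ds
=\frac{3(|x-z|^2+|z-y|^2)}t .
\]
On $A=\{S\le\rho\}$ we have $-V(\gamma_s+\beta_s)\ge K_1(1+|z|+\rho)^{-\alpha}$ for
$t/3\le s\le2t/3$, and $-V\ge0$ at all other times. Apply Lemma \ref{shift} and
\eqref{sup}.
\end{proof}

\begin{proposition}\label{lower}
The lower bound in \eqref{main2} holds if $\alpha<2$ or $K_1\ge K_*$.
\end{proposition}

\begin{proof}
Choose $\rho_0\ge1$ such that
\[
\delta:=\frac{K_1}{3(1+\rho_0)^\alpha}-\frac{5d^2}{\rho_0^2}>0 .
\]
Any large $\rho_0$ will do if $\alpha<2$, and $\rho_0=1$ will do if $K_1\ge K_*$.
Since $|x|^2+|y|^2\le3r^2+2D^2$, Lemma \ref{wait} with $z=0$ and $\rho=\rho_0$
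gives
\begin{equation}\label{low1}
p\ge(2\pi t)^{-d/2}\exp\Big(-\frac{3D^2}t+\delta t-\frac{5r^2}t\Big).
\end{equation}
We also have
\begin{equation}\label{low2}
p\ge(2\pi t)^{-d/2}\exp\Big(-\frac{3D^2}t+\delta tr^{-\alpha}-5d^2\Big).
\end{equation}
For $t\ge r^2$ this follows from \eqref{low1}, because $r\ge1$. For $t<r^2$ it
follows from Lemma \ref{wait} with $z=x$ and $\rho=r$, because
$\delta\le2^{-\alpha}K_1/3$. Together, \eqref{low1} and \eqref{low2} give the lower
bound in \eqref{main2} with $C_2=\delta$ and $C_3=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Parts (1) and (2) follow from Propositions \ref{upper} and \ref{lower}. Part (3)
follows from Proposition \ref{small}, since $p\ge q$ by \eqref{bridge}.
\end{proof}

\section{Appendix}

The following facts are standard. The notation is that of Subsection 2.1, and $V$
is a bounded Borel function.

\begin{lemma}\label{A1}
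Formula \eqref{bridge} holds for all $t>0$ and $x,y\in\R^d$.
\end{lemma}

\begin{proof}
The process $\beta$ is independent of $W_t$, and $x+W_s=\ell_s+\beta_s$ when
$x+W_t=y$. Conditioning on $W_t$ in \eqref{FK} gives \eqref{bridge} for almost every
$y$. For $0<s<t$ the map $z\mapsto V(z+\beta_s)$ is continuous into $L^1(\Pp)$,
because $\beta_s$ has a bounded density, $V$ is bounded, and translations are
continuous in $L^1_{\rm loc}$. So both sides of \eqref{bridge} are continuous in $y$.
\end{proof}

\begin{lemma}\label{A2}
The bounds \eqref{sup} hold for all $t,\rho>0$.
\end{lemma}

\begin{proof}
Let $a=\rho/(2\sqrt d)$, let $w$ be a Brownian motion on $\R$ started at $0$, and let
$\tau$ be its exit time from $(-a,a)$. The reflection principle gives
$\Pp(\tau\le t)\le2e^{-a^2/(2t)}$. Stopping the martingale
$e^{\pi^2s/(8a^2)}\cos(\pi w_s/(2a))$ at $\min\{\tau,t\}$ gives
$1\le e^{\pi^2t/(8a^2)}\,\Pp(\tau>t)$. If none of the $d$ independent coordinates
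of $W$ leaves $(-a,a)$ by time $t$, then $S\le2\sup_{s\le t}|W_s|\le\rho$. Hence
$\Pp(S>\rho)\le d\,\Pp(\tau\le t)$ and $\Pp(S\le\rho)\ge\Pp(\tau>t)^d$. Since
$\pi^2/2<5$, this proves \eqref{sup}.
\end{proof}

\begin{lemma}[Khas'minskii's lemma for bridges]\label{A3}
Suppose that $\int_0^t\Ee|V(\ell_s+\beta_s)|\,ds\le\eta<1$ for all $t>0$ and
$x,y\in\R^d$. Then $p\le q/(1-\eta)$.
\end{lemma}

\begin{proof}
Let $X=\ell+\beta$. Given $\{X_u\}_{u\le s}$, the rest of the path is a bridge from
$X_s$ to $y$ of duration $t-s$. So the conditional expectation of
$\int_s^t|V(X_u)|\,du$ is at most $\eta$. Integrating out $s_n,\dots,s_1$ in this
order, we find
\[
\frac1{n!}\,\Ee\Big(\int_0^t|V(X_s)|\,ds\Big)^n
=\Ee\int_{0<s_1<\dots<s_n<t}\prod_{i=1}^n|V(X_{s_i})|\,ds_1\cdots ds_n\le\eta^n .
\]
Sum over $n\ge0$ and use \eqref{bridge}.
\end{proof}

\end{document}
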